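\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vm}{V_{\operatorname{Max}}}
\newcommand{\vn}{V_{\operatorname{Min}}}
\newcommand{\emx}{E_{\operatorname{Max}}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Strategy Improvement as a Simplex Algorithm:\\ Degeneracy, Optimal Size and Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maat showed that strategy improvement in a nondegenerate longest shortest path problem is the simplex algorithm on a linear program, whose coefficients may be doubly exponential. We remove the nondegeneracy assumption and determine how large such a linear program has to be. For every game with $m$ edges and unary size $N$, we give a linear program of $O(mN)$ bits on which the simplex algorithm is strategy improvement with an efficiently computable rule for ties. For nondegenerate games, $O(N\log m)$ bits suffice. For $m\le N\le 2^m$, both bounds are optimal up to a constant factor among all linear programs that perform every improving switch as a pivot. For sink parity games with $n$ nodes the worst-case size is $2^{\Theta(n)}$, even with outdegree two. We also show that breaking ties is unavoidable, that the linear program cannot in general be replaced by a Markov decision process, and that the correspondence fails for discounted games.
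\end{abstract}

\section{Introduction}
Strategy improvement solves a game on a graph by changing one edge of a strategy at a time, and the simplex algorithm solves a linear program (LP) by changing one element of a basis at a time. This analogy lies behind several lower bounds for pivot rules. These were first found for parity games, and then translated by hand into Markov decision processes (MDPs), and hence into LPs \cite{FriedmannThesis,FHZ}.

Maat \cite{Maat} turned the analogy into a theorem. To every \emph{nondegenerate} longest shortest path problem (LSP) he associates an LP whose feasible bases are the admissible strategies, and whose improving variables are the improving edges. This covers sink parity games with distinct priorities, and it has been used to prove lower bounds for a class of pivot rules \cite{DLMM}.

Three limitations are pointed out in \cite{Maat}. First, the coefficients of the LP are doubly exponential, so a long run in a small game does not give a run that is long in terms of the bit size of the LP. Secondly, for degenerate games no efficient way is given to tell which pivots are improving, unless one first perturbs the game and multiplies its weights by an exponential factor. Thirdly, there is no general translation of games into MDPs. It is natural to ask whether a better construction overcomes these limitations. Most importantly, can the LP always be chosen of polynomial size?

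\paragraph{Contributions.} Let $m$ be the number of edges of an LSP, and let $N=\sum_e(1+|w(e)|)$ be its unary size. We extend the main theorem of \cite{Maat} to all LSPs (Theorem~\ref{thm:main}). Our LP is sparse, and in case of a tie its pivots are decided by counting shortest paths, which takes polynomial time. It has $O(mN)$ bits, and $O(N\log m)$ bits if the LSP is nondegenerate. For degenerate LSPs, some ties become improving pivots. An example with three Maximizer nodes shows that no LP can avoid this (Proposition~\ref{prop:ties}).

We then prove that both size bounds are optimal up to a constant factor (Theorem~\ref{thm:size}). The lower bounds hold for every LP that can follow the improving switches of the game. It may be dense, it may have auxiliary variables, and it need not be efficiently constructible. In particular, polynomial size is impossible: some acyclic sink parity games with $n$ nodes, distinct priorities and outdegree at most two require $2^{\Omega(n)}$ bits.

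Finally, we construct a sink parity game whose improving switches are not those of any MDP on the same choices (Theorem~\ref{thm:det} and Corollary~\ref{cor:mdp}). It follows that strategy improvement for discounted games is in general not an instance of the simplex algorithm.

\paragraph{Related work.} Replacing a weight $w$ by $t^{-w}$, and a minimum by a sum, goes back to Schewe \cite{Schewe} and to the tropical simplex method \cite{ABGJ}. Our LP is a variant of the one in \cite{Maat} that keeps the Minimizer nodes as variables. Its feasible bases are determined by Maat's argument, which, as he notes, does not need nondegeneracy. What is new in Section~\ref{sec:upper} is the treatment of ties and the size bounds.

Goodman, Pollack and Sturmfels \cite{GPS} used repeated squaring to show that order types may need exponentially many bits. We borrow the idea of repeated squaring. We need a different construction, since we can only prescribe signs that come from a game. The oriented matroids that come from games are studied in \cite{CLY,ACGG}. The determinant condition in Section~\ref{sec:mdp} is the P-matrix property, whose relation to orientations and MDPs is treated in \cite{GMR,Klaus}. Recent preprints give strongly polynomial algorithms for mean payoff games; see \cite{Comin}, which refines an algorithm of OpenAI. So the difficulty of solving games is no argument against a small LP. Our lower bounds are geometric and unconditional.

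\section{Preliminaries}\label{sec:prelim}
\paragraph{Linear programs} have the form $\min\{c^Tx: Ax=b,\ x\ge0\}$, with rational data and $A$ of full row rank. We identify a basis with its matrix $B$. Its dual solution is the vector $y$ with $B^Ty=c_B$, and the reduced cost of variable $j$ is $\bar c_j(B)=c_j-A_j^Ty$. If the basis $B'$ is obtained from $B$ by putting column $e$ in the place of column $f$, then
\begin{equation}\label{eq:pivot}
\bar c_e(B)\det B=-\bar c_f(B')\det B'.
\end{equation}
In a pivot of the simplex algorithm, $\bar c_e(B)$ is negative and the pivot element $\det B'/\det B$ is positive.

The \emph{size} $L$ of an LP is the total number of bits in the numerators and denominators of its nonzero entries. A nonzero minor of $\binom{A}{c^T}$ has absolute value at least the reciprocal of the product of all denominators, and at most the product of $1+|a|$ over all entries $a$. So this absolute value lies in $[2^{-L},2^L]$. Reduced costs are quotients of two such minors, hence
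\begin{equation}\label{eq:bits}
2^{-2L}\le|\bar c_j(B)|\le 2^{2L}\qquad\text{whenever }\bar c_j(B)\neq0.
\end{equation}

\paragraph{Longest shortest path problems} \cite{BV,Maat} are played on a directed graph $G=(V,E)$ with weights $w:E\to\mathbb Z$. The nodes are partitioned into Maximizer nodes $\vm$, Minimizer nodes $\vn$ and a sink $\top$. We omit the usual loop at $\top$, so that $\top$ is the only node without outgoing edges. The edges leaving $\vm$ form the set $\emx$. Graphs are simple, except that we allow parallel edges in $\emx$; these can always be subdivided by Minimizer nodes.

A strategy $\sigma\subseteq\emx$ contains one outgoing edge of each Maximizer node, and $G_\sigma$ consists of $\sigma$ and all Minimizer edges. We call $\sigma$ \emph{admissible} if all cycles of $G_\sigma$ have positive weight. An LSP is required to have an admissible strategy, and also a Minimizer strategy that only allows negative cycles. Therefore, for admissible $\sigma$, every node $v$ has a finite distance $\val_\sigma(v)$ to $\top$ in $G_\sigma$. As in \cite{Maat}, an LSP is \emph{nondegenerate} if it has no cycle of weight $0$, and no two distinct, internally disjoint paths with the same ends and the same weight. Throughout, $m=|E|\geq2$ and $N=\sum_{e\in E}(1+|w(e)|)$.

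\paragraph{Strategy improvement} maintains an admissible strategy $\sigma$. The \emph{gain} of an edge $e=(v,v')\in\emx\setminus\sigma$ is
\[
\Delta_\sigma(e)=w(e)+\val_\sigma(v')-\val_\sigma(v).
\]
The edge is \emph{improving}, \emph{neutral} or \emph{worsening} if its gain is positive, zero or negative, respectively. Let $\sigma[e]$ be the strategy that uses $e$ at $v$ and agrees with $\sigma$ elsewhere. As long as there is an improving edge $e$, the algorithm picks one and moves to $\sigma[e]$, which is again admissible. The final strategy is optimal \cite{BV}.

\paragraph{Sink parity games} with distinct priorities are the LSPs on simple graphs with $w(u,v)=(-2)^{\pi(u)}$, for an injective priority function $\pi:V\setminus\{\top\}\to\mathbb N$. They are nondegenerate. Only the order and the parities of the priorities matter, and a larger base gives the same algorithm. So we may assume $\pi\le 2|V|$, and then $N=2^{O(|V|)}$.

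\paragraph{Realizations.} For the lower bounds we use a weak notion of simulation.

\begin{definition}\label{def:real}
An LP \emph{realizes} an LSP if it has a variable $x_e$ for each $e\in\emx$, and a set $F$ of other variables, such that for every admissible $\sigma$:
\begin{itemize}
\item the variables of $\sigma\cup F$ form a basis $B_\sigma$;
\item if $e$ is improving and replaces the edge $f$, then $\bar c_e(B_\sigma)<0<\bar c_f(B_{\sigma[e]})$.
\end{itemize}
\end{definition}

The second condition holds whenever improving switches are simplex pivots. In particular, the LP of \cite{Maat} is a realization. We order the columns of $B_\sigma$ by the tails of the edges, followed by $F$.

Suppose that $G_\sigma+e$ is acyclic. Then the values of the heads of $e$ and $f$ do not depend on which of the two edges is used, so $\Delta_\sigma(e)=-\Delta_{\sigma[e]}(f)$. Hence in every realization
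\begin{equation}\label{eq:sign}
\Delta_\sigma(e)\,\bar c_e(B_\sigma)<0\qquad\text{if }\Delta_\sigma(e)\ne0\text{ and }G_\sigma+e\text{ is acyclic.}
\end{equation}

\section{From any LSP to a sparse LP}\label{sec:upper}
Our LP has a variable $x_e$ for each $e\in\emx$ and a variable $x_u$ for each $u\in\vn$. For an edge $e=(u,v)$, let $x_{[e]}$ mean $x_e$ if $u\in\vm$, and $x_u$ otherwise. Let $\operatorname{out}(v)$ be the sum of the variables of the edges leaving $v$ if $v\in\vm$, and $x_v$ otherwise. Given multipliers $\gamma_e=\mu_et^{-w(e)}$, the LP is
\begin{equation}\label{eq:LP}
\begin{aligned}
\min\quad&\sum_{e=(u,\top)}\gamma_ex_{[e]}\\
\text{s.t.}\quad&\operatorname{out}(v)-\sum_{e=(u,v)}\gamma_ex_{[e]}=1\qquad(v\in V\setminus\{\top\}),\\
&x\ge0.
\end{aligned}
\end{equation}

The factors $\mu_e$ serve to break ties. Fix a vector $r\in\{1,\dots,R\}^E$. For admissible $\sigma$, let $\nu_\sigma(v)$ be the number of shortest $v,\top$-paths in $G_\sigma$, and let $\varphi_\sigma(v)$ be the sum of the $r$-weights of these paths. For a neutral edge $e=(v,v')$, define the pair
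\[
D_\sigma(e)=\big(\nu_\sigma(v')-\nu_\sigma(v),\ \ r_e\nu_\sigma(v')+\varphi_\sigma(v')-\varphi_\sigma(v)\big).
\]
The edges on shortest paths form an acyclic graph, so $D_\sigma(e)$ can be computed in polynomial time by dynamic programming. We call $r$ \emph{generic} if the second entry of $D_\sigma(e)$ is never zero.

That entry is a linear form in $r$, with integer coefficients of absolute value at most $2^m$. The coefficient of $r_e$ is $\nu_\sigma(v')\ge1$, because $e$ is not in $G_\sigma$. There are at most $m2^m$ such forms. So for $R=m4^m$, a uniformly random $r$ is generic with probability at least $1-2^{-m}$. The explicit vector $(4^m,4^{2m},\dots,4^{m^2})$ is always generic.

We use two choices of parameters:
\begin{itemize}
\item[(a)] For a nondegenerate LSP, take $\mu_e=1$ and $t=2m+1$.
\item[(b)] For an arbitrary LSP, take a generic $r$, put $\Gamma=2^{m+1}mR$ and $\varepsilon=\Gamma^{-6}$, and take $\mu_e=1+\varepsilon r_e$ and $t=\Gamma^{12}$.
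\end{itemize}
We extend $\gamma$ and $\mu$ multiplicatively to walks. Let $W_\sigma(u,v)$ be the sum of $\gamma(P)$ over all $u,v$-walks $P$ in $G_\sigma$, and put $Y_\sigma(v)=t^{\val_\sigma(v)}W_\sigma(v,\top)$.

\begin{lemma}\label{lem:walks}
Let $\sigma$ be admissible. Then all sums $W_\sigma(u,v)$ converge. In case (a), we have $1\le Y_\sigma(v)<2$, and there are no neutral edges. In case (b), we have $1\le Y_\sigma(v)\le\Gamma+1$ and
\[
0\le Y_\sigma(v)-\sum_{P\text{ shortest }v,\top\text{-path}}\mu(P)\le2\Gamma^{-9}.
\]
\end{lemma}
\begin{proof}
The reduced weight $w(u,v)+\val_\sigma(v)-\val_\sigma(u)$ of an edge of $G_\sigma$ is a nonnegative integer. Call the edge \emph{tight} if it is zero. By admissibility, the tight edges form an acyclic graph. Let $\kappa$ be an upper bound on the sum of $\mu(P)$ over the tight paths between any two given nodes. A walk with exactly $j$ non-tight edges is determined by these edges and $j+1$ tight paths. Such walks therefore contribute at most
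\[
\kappa^{j+1}\Big(\frac{m\max_e\mu_e}{t}\Big)^j
\]
to $t^{\val_\sigma(u)-\val_\sigma(v)}W_\sigma(u,v)$. For $v=\top$, the walks with $j=0$ are the shortest paths, and they contribute at least $1$.

In case (a) we can take $\kappa=1$. Indeed, two tight paths with the same ends would contain internally disjoint subpaths of equal weight: start where they first diverge, and follow one of them until it meets the other. The contributions thus sum to at most $\sum_j(m/t)^j<2$. Adding a neutral edge to the tight graph would create a cycle of weight $0$ or two tight paths to $\top$, so there is no such edge.

In case (b), every path has $\mu(P)\le e^{\varepsilon mR}\le2$, and there are at most $2^m$ paths between two nodes. So we can take $\kappa=\Gamma$. The terms with $j\ge1$ sum to at most $\sum_{j\ge1}\Gamma(\Gamma^2/t)^j\le2\Gamma^{-9}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let the LP \eqref{eq:LP} be derived from an arbitrary LSP with the parameters (b), or from a nondegenerate LSP with the parameters (a).
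\begin{enumerate}
\item For every admissible $\sigma$, the variables of $\sigma\cup\vn$ form a basis $B_\sigma$, and $(B_\sigma^{-1})_{vu}=W_\sigma(u,v)$.
\item These are exactly the feasible bases, and all their basic variables are positive. In particular, the feasible region is a simple polyhedron.
\item At $B_\sigma$, an improving edge has negative reduced cost, and a worsening edge has positive reduced cost. The reduced cost of a neutral edge $e$ has the sign of the first nonzero entry of $D_\sigma(e)$. The optimal solution is unique.
\item The size of the LP is $O(N\log m)$ in case (a), and $O((m+\log R)N)$ in case (b). For $R=m4^m$, the latter is $O(mN)$.
\end{enumerate}
Consequently, the runs of the simplex algorithm are the runs of strategy improvement in which neutral edges with lexicographically negative $D_\sigma(e)$ also count as improving. Switching such an edge changes no value. For a nondegenerate LSP, the two algorithms have exactly the same runs.
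\end{theorem}
\begin{proof}
\emph{Item 1.} We have $B_\sigma=I-Q^T$, where $Q$ is the matrix of multipliers of $G_\sigma-\top$. By Lemma~\ref{lem:walks}, the series $\sum_jQ^j$ converges to the matrix with entries $W_\sigma(u,v)$.

\emph{Item 2.} For admissible $\sigma$, item 1 shows that all basic variables are at least $1$. Conversely, every feasible solution has $\operatorname{out}(v)\ge1$ for all $v\neq\top$. A basis has $|V|-1$ elements, so a feasible basis has the form $\sigma\cup\vn$ for a strategy $\sigma$. Its solution satisfies $\operatorname{out}(v)>\gamma_e\operatorname{out}(u)$ for each edge $e=(u,v)$ of $G_\sigma-\top$. Hence $\gamma(C)<1$ for each cycle $C$ of $G_\sigma$. Since $\mu\ge1$, this gives $w(C)>0$.

\emph{Item 3.} By item 1, the dual solution is $y_v=W_\sigma(v,\top)$. For $e=(v,v')$ we get
\begin{equation}\label{eq:rc}
t^{\val_\sigma(v)}\,\bar c_e(B_\sigma)=\mu_et^{-\Delta_\sigma(e)}Y_\sigma(v')-Y_\sigma(v).
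\end{equation}
By Lemma~\ref{lem:walks}, both $\mu_eY_\sigma(v')$ and $Y_\sigma(v)$ lie in $[1,t)$. As gains are integers, this settles the case $\Delta_\sigma(e)\ne0$.

Now let $e$ be neutral, so that we are in case (b), and write $D_\sigma(e)=(D_1,D_2)$. A walk $P$ with at most $m$ edges satisfies $0\le\mu(P)-1-\varepsilon r(P)\le(\varepsilon mR)^2$. Apply this to the shortest paths from $v$, and to $e$ followed by the shortest paths from $v'$. Together with Lemma~\ref{lem:walks}, it shows that \eqref{eq:rc} equals
\[
D_1+\varepsilon D_2+\eta,\qquad\text{where }|\eta|\le4\Gamma^{-9}+\Gamma^{-10}<\varepsilon.
\]
Both $D_1$ and $D_2$ are integers, and $1\le|D_2|\le\Gamma$. So the sign is as claimed. The objective is nonnegative, hence there is an optimal basis. None of its nonbasic reduced costs vanishes, so the optimum is unique.

\emph{Item 4.} The nonzero entries are $O(m)$ ones and one entry $\pm\gamma_e$ per edge. The latter has $O((1+|w(e)|)\log t)$ bits.

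\emph{Conclusion.} The LP is bounded, so entering a variable $x_e$ with negative reduced cost leads to a feasible basis. By item 2, this is $B_{\sigma[e]}$, and $\sigma[e]$ is admissible. Suppose that $e$ is neutral. With respect to $\val_\sigma$, the graph $G_{\sigma[e]}$ then has nonnegative reduced weights, and every node other than $\top$ has a tight outgoing edge. Tight edges form no cycle, so they lead to $\top$. Thus $\val_{\sigma[e]}=\val_\sigma$.
\end{proof}

Genericity was only used for neutral edges. So $r=(1,\dots,1)$ already gives an explicit realization of size $O(mN)$.

\section{The geometry of a realization}\label{sec:geometry}
We now turn to arbitrary realizations. The aim is to show that, for suitable games, every realization resembles \eqref{eq:LP} after a projective change of coordinates.

Our games have two kinds of Maximizer nodes. A \emph{selector} $u$ has edges to $\top$ numbered $-1,0,\dots,K$, with strictly increasing weights, where $K\ge0$ may depend on $u$. Edge $-1$ is its \emph{bottom} edge, and edge $K$ is its \emph{top} edge. A selector may have one further edge, called its \emph{link}. A \emph{probe} has no incoming edges and two outgoing edges, its \emph{base} edge and its \emph{test} edge. The gain of a probe means the gain of its test edge. Unless stated otherwise, strategies use the base edge of every probe and the top edge of every selector. We only evaluate gains for which $G_\sigma+e$ is acyclic, so that \eqref{eq:sign} applies.

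Fix a realization, and define the linear forms $g_j(y,\omega)=A_j^Ty-\omega c_j$. For an admissible $\sigma$, let $z^\sigma=(y,1)$, where $y$ is the dual solution of $B_\sigma$. Then $g_j(z^\sigma)=0$ for $j\in\sigma\cup F$, and $g_e(z^\sigma)$ has the sign of $\Delta_\sigma(e)$ whenever this gain is nonzero.

Let $U$ be the common kernel of the forms of $F$ and of the base edges. Its dimension is the number of selectors plus one. Let $z_0\in U$ be the vector of the strategy that uses all top edges. Let $z_u\in U$ be the vector of the strategy in which only $u$ uses its bottom edge instead. The form of the top edge of $u$ is positive at $z_u$ and zero at the others among these vectors. As also $z_0\neq0$, they form a basis of $U$. We denote the coordinates in this basis by $X_0$ and $X_u$.

In these coordinates, the signs of the coefficients of any form $g_e$ can be read off from the game. Write $\propto$ for equality on $U$ up to a positive factor. The top edge of $u$ has $g_e\propto X_u$. An edge $e$ of $u$ with number $0\le i<K$ is improving at $z_u$ and worsening at all other basis vectors. Hence
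\begin{equation}\label{eq:inner}
g_e\propto X_u-p_u(i)X_0-\sum_{u'\ne u}\kappa_{e,u'}X_{u'},\qquad p_u(i)=-\frac{g_e(z_0)}{g_e(z_u)}>0,\quad\kappa_{e,u'}>0.
\end{equation}
In particular, if $u$ uses edge $i$ and all other selectors use their top edges, then $z^\sigma$ is a positive multiple of $z_0+p_u(i)z_u$. The numbers $p_u(i)$ will play the role of $t^{-w(e)}$.

\subsection{Ties must be broken}
As a first application, we show that the neutral switches in Theorem~\ref{thm:main} cannot be avoided.

\begin{proposition}\label{prop:ties}
There is an acyclic LSP with three Maximizer nodes for which, in every realization, some neutral edge has negative reduced cost.
\end{proposition}
\begin{proof}
Take two selectors $u,u'$, each with only a bottom edge of weight $0$ and a top edge of weight $1$. Add a probe whose base edge goes to $\top$, and whose test edge $e$ goes to a Minimizer node with successors $u$ and $u'$. These four edges have weight $0$.

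From every strategy, improving switches lead to the strategy that uses $e$ and both top edges. By \eqref{eq:pivot}, all eight determinants $\det B_\sigma$ have the same sign. Suppose that no neutral edge has negative reduced cost. The reverse of a neutral switch is neutral, so by \eqref{eq:pivot} all neutral edges have reduced cost $0$.

Let $z$ be the vector of the strategy with both bottom edges. Then $g_e$ vanishes at $z_u$, $z_{u'}$ and $z$, and it is positive at $z_0$. Hence $g_e\propto X_0$ and $X_0(z)=0$. The form of the bottom edge of $u$ is zero at $z_u$ and negative at $z_{u'}$. Since $X_{u'}(z)>0$, it is negative at $z$. But this edge is used at $z$, a contradiction.
\end{proof}

\subsection{Comparing two selectors}
Let $u,u'$ be two selectors with the same $K$, and write $p=p_u$ and $q=p_{u'}$. Let $z(i,j)$ be the vector of the strategy in which $u$ uses edge $i$ and $u'$ uses edge $j$. We use two kinds of probes. In both, the base and test edges have weight $0$, and the test edge leads to a new Minimizer node with two outgoing edges.
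\begin{itemize}
\item A \emph{corner probe} $C(i,j)$, for $0\le i,j<K$, has gain
\[
\min\{\val(u)-\theta,\ \val(u')-\theta'\}.
\]
Its base edge goes to $\top$, and its Minimizer node has edges to $u$ and $u'$. The threshold $\theta$ lies strictly between the weights of the edges $i-1$ and $i$ of $u$. Likewise, $\theta'$ lies strictly between those of the edges $j-1$ and $j$ of $u'$.
\item A \emph{slope probe} has gain
\[
\min\{\val(u)+\alpha,\ \alpha'\}-\val(u').
\]
Its base edge goes to $u'$, and its Minimizer node has edges to $u$ and $\top$. It \emph{separates $(i,j)$ from $(i',j')$} if its gain is positive at $z(i,j)$ and $z_{u'}$, and negative at $z(i',j')$, $z_u$ and $z_0$.
\end{itemize}

\begin{lemma}\label{lem:pair}
Suppose that the game contains $C(i,0)$ and $C(0,i)$ for all $0\le i<K$. Let $i,j,i',j'\in\{0,\dots,K-1\}$.
\begin{enumerate}
\item The vector $z(i,j)$ is a positive multiple of $z_0+Xz_u+Yz_{u'}$, with $X>p(i)$ and $Y>q(j)$. Moreover, $X<p(i-1)$ if $i\ge1$, and $Y<q(j-1)$ if $j\ge1$. In particular, $p$ and $q$ are strictly decreasing.
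\item If the game contains $C(i,j)$ with $i,j\ge1$, then
\[
\frac{p(i)}{p(i-1)}+\frac{q(j)}{q(j-1)}<1.
\]
\item If a slope probe separates $(i,j)$ from $(i',j')$, with $1\le i'\le i$ and $j\ge1$, then
\[
\frac{p(i)}{p(i'-1)}<\frac{q(j-1)}{q(j')}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
All vectors involved lie in the span of $z_0,z_u,z_{u'}$. On this span, the form of a corner probe is a positive multiple of $X_0-fX_u-f'X_{u'}$, for some $f,f'>0$.

\emph{Item 1.} Both top edges are improving at $z(i,j)$, so $X_u,X_{u'}>0$ there. The probe $C(i,0)$ has positive gain there. Hence $X_0>0$, and after scaling to $X_0=1$ we have $fX<1$. The lower bounds on $X$ and $Y$ follow from \eqref{eq:inner}. If $i\ge1$, the same probe has negative gain at $z(i-1,K)$. This means $fp(i-1)>1$, so $X<p(i-1)$. The bound on $Y$ is symmetric.

\emph{Item 2.} For the probe $C(i,j)$, the same reasoning gives $fp(i)+f'q(j)<1$, as well as $fp(i-1)>1$ and $f'q(j-1)>1$.

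\emph{Item 3.} The form of the probe is a positive multiple of $f'X_{u'}-fX_u-X_0$, with $f,f'>0$. By item 1, its signs at $z(i,j)$ and $z(i',j')$ give
\[
f'q(j-1)>fp(i)+1\qquad\text{and}\qquad f'q(j')<fp(i'-1)+1.
\]
Dividing, and using $p(i)<p(i'-1)$, we obtain
\[
\frac{q(j-1)}{q(j')}>\frac{fp(i)+1}{fp(i'-1)+1}>\frac{p(i)}{p(i'-1)}.\qedhere
\]
\end{proof}

\subsection{Outdegrees and priorities}\label{sec:convert}
To \emph{split} a selector without a link, replace it by a path of Maximizer nodes, joined by edges of weight $0$. Incoming edges go to the first node. The last node receives the bottom and top edges, and every other node receives one of the remaining edges. A switch of the selector may take several switches after splitting. Nevertheless, splitting does not make a game easier to realize.

\begin{lemma}\label{lem:split}
If an LP realizes the game obtained from an acyclic LSP by splitting a selector, then it realizes the original LSP, with a larger set $F$.
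\end{lemma}
\begin{proof}
In an acyclic game, the second condition of Definition~\ref{def:real} is equivalent to \eqref{eq:sign}. We merge the last two nodes $u,v$ of the path, and then repeat. Let $e_0=(u,v)$ and $e=(u,\top)$ be the edges of $u$. All edges of $v$ go to $\top$, and they include the bottom edge $f^-$ and the top edge $f^+$. Contract $e_0$ and add its variable to $F$. Strategies of the contracted game that avoid $e$ keep their bases and their gains.

It remains to consider $\tau\cup\{e\}$, where $\tau$ is a choice of edges at all other Maximizer nodes. Write $g_j(y)=g_j(y,1)$. For an edge $f$ of $v$, let $y_f$ and $y'_f$ be the dual solutions for $\tau\cup\{e_0,f\}$ and $\tau\cup\{e,f\}$.

The points $y_f$ lie on the line $\ell$ on which the forms of $F$, $\tau$ and $e_0$ vanish. Orient $\ell$ from $y_{f^-}$ to $y_{f^+}$. Since $g_e(y_{f^-})>0>g_e(y_{f^+})$, the form $g_e$ decreases along $\ell$ and has a unique zero $y^*$. Hence $F\cup\tau\cup\{e_0,e\}$ is a basis with dual solution $y^*$. The point $y^*$ precedes $y_f$ exactly when $g_e(y_f)<0$, that is, when $w(f)>w(e)$. The form $g_f$ also decreases along $\ell$, since $g_f(y_{f^-})\ge0\ge g_f(y_{f^+})$ with at least one strict inequality. It vanishes at $y_f\neq y^*$. So $g_f(y^*)$ has the sign of $w(f)-w(e)$, as required.

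Next, $y^*$, $y'_{f^-}$ and $y'_{f^+}$ lie on the line on which the forms of $F$, $\tau$ and $e$ vanish. We have $g_{e_0}(y'_{f^-})<0<g_{e_0}(y'_{f^+})$, so $y^*$ lies between the other two points. An edge at any other Maximizer node has the same gain for $\tau\cup\{e,f^-\}$, for $\tau\cup\{e,f^+\}$ and for $\tau\cup\{e\}$. If this gain is nonzero, then by convexity the form of the edge has the correct sign at $y^*$.
\end{proof}

We also need to pass from weights to priorities. Call a construction \emph{tiered} if its nonzero weights are powers of ten up to sign, and every property required of the weights is given by the signs of signed sums of at most three weights, in each of which one term has strictly the largest absolute value. Replace the nonzero weights by distinct powers $(-2)^\pi$ with large exponents, keeping their signs and all strict inequalities between their absolute values. The resulting LSP $G'$ still has the required properties.

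Now subdivide every edge by a Minimizer node. Give this node priority $\pi$ if the edge had weight $(-2)^\pi$, and give all remaining nodes distinct, much smaller priorities. This changes the sign of no nonzero cycle weight or gain. So if $G'$ has no cycle of weight $0$, we obtain a sink parity game with distinct priorities, every realization of which also realizes $G'$.

\section{The optimal size}\label{sec:size}
We can now show that the bounds of Theorem~\ref{thm:main} are optimal.

\begin{theorem}\label{thm:size}
Let $64\le m\le N\le2^m$ and $k\ge3$. The following acyclic games exist, with absolute constants in the asymptotic notation.
\begin{enumerate}
\item An LSP with $O(m)$ edges and unary size $O(N)$, all of whose realizations have size $\Omega(mN)$.
\item A nondegenerate LSP with $O(m)$ edges and unary size $O(N)$, all of whose realizations have size $\Omega(N\log m)$.
\item A sink parity game with $O(k)$ nodes, distinct priorities and outdegree at most two, all of whose realizations have size at least $2^{k-4}$.
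\end{enumerate}
\end{theorem}
\begin{proof}
All three games contain the same part, which squares a ratio $k-1$ times. For items 1 and 2 we add a gadget that makes the initial ratio small.

\emph{Squaring.} Take two selectors $u,u'$ with $K=2k$. Add the corner probes $C(1,1)$, $C(i,0)$ and $C(0,i)$ for $0\le i<2k$. For $1\le l<k$, add a slope probe that separates $(2l+1,2l)$ from $(2l,0)$, and another with the roles of $u$ and $u'$ exchanged. Suitable weights are given below. For any realization, Lemma~\ref{lem:pair}(3) yields
\begin{equation}\label{eq:square}
\frac{p(2l+1)}{p(2l-1)}<\frac{q(2l-1)}{q(0)},\qquad\frac{q(2l+1)}{q(2l-1)}<\frac{p(2l-1)}{p(0)}.
\end{equation}
Put
\[
\rho_l=\frac{p(2l-1)\,q(2l-1)}{p(0)\,q(0)}.
\]
Multiplying the inequalities \eqref{eq:square} gives $\rho_{l+1}<\rho_l^2$, and Lemma~\ref{lem:pair}(2) gives $\rho_1<1/4$. By \eqref{eq:inner}, the number $\rho_k$ is a product of eight nonzero reduced costs or their inverses. So if the realization has size $L$, then $\rho_k\ge2^{-16L}$ by \eqref{eq:bits}. It follows that
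\begin{equation}\label{eq:L}
L\ge2^{k-5}\log_2(1/\rho_1).
\end{equation}
For later use, \eqref{eq:square} also gives $p(5)/p(3)<q(3)/q(0)<\rho_1$, and therefore
\begin{equation}\label{eq:quarter}
p(5)<p(1)/4.
\end{equation}

\emph{Item 3.} Give edge $i$ of both selectors the weight $10^{2i+2}$, and use the threshold $10^{2i+1}$ between the edges $i-1$ and $i$. For the slope probes with index $l$, take $-\alpha=\alpha'=10^{4l+3}$. This number lies between the weights of the edges $2l$ and $2l+1$, so the probes separate as required, and the construction is tiered. Split both selectors and pass to priorities as in Section~\ref{sec:convert}. The claim follows from Lemma~\ref{lem:split}, from \eqref{eq:L}, and from $\rho_1<1/4$.

\emph{The game for items 1 and 2.} Let $k=\lfloor\log_2N\rfloor$. The game has two further parameters, $h\ge4$ and $\delta\in\{0,6\}$. Define
\[
a_{-1}=-12,\qquad a_0=0,\qquad a_{2l+1}=2a_{2l}+12,\qquad a_{2l+2}=a_{2l+1}+12,
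\]
so that $a_{2l}=24(2^l-1)$. Put $M=a_5=156$ and $\Lambda=2hM$. Edge $i$ of $u$ and $u'$ has weight $a_i$, except that the top edges have weight $a_{2k}+\Lambda$. The probe $C(i,j)$ uses $\theta=a_i-1$ and $\theta'=a_j-2$. The slope probes with index $l$ use $-\alpha=\alpha'=a_{2l}+2$. Their gain is $2$ at $z(2l+1,2l)$ and $-2$ at $z(2l,0)$, and it has the required signs at the three basis vectors.

Add Minimizer nodes $o_0,\dots,o_h$, where $o_0$ has a single edge, of weight $0$, to $\top$. Add selectors $s_1,\dots,s_{2h}$, and call $\{s_{2j-1},s_{2j}\}$ \emph{layer} $j$. They are connected as follows.
\begin{itemize}
\item For $j\ge1$, the node $o_j$ has edges to $s_{2j-1}$, $s_{2j}$ and $o_{j-1}$, of weights $0$, $\delta$ and $M$, respectively.
\item A selector $s_i$ in layer $j$ has three edges: a bottom edge of weight $-\Lambda_i$, a top edge of weight $\Lambda_i$, and a link of weight $0$ to $o_{j-1}$. Here $\Lambda_i=\Lambda$ if $\delta=0$, and $\Lambda_i=i\Lambda$ if $\delta=6$.
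\item The selector $u$ gets a link of weight $3$ to $o_h$.
\item For $i\in\{0,5\}$ there is a probe $T_i$, built like a corner probe, with gain $\min\{\val(u)-a_i-2,\ \val(o_h)+2\}$.
\end{itemize}

\emph{A sum over walks.} Let $J=\{s_1,\dots,s_{2h}\}$. We always have $\val(o_j)\le hM$. So the link of any $s\in J\cup\{u\}$ is improving at $z_s$ and worsening at all other basis vectors. Its form is therefore a positive multiple of
\begin{equation}\label{eq:link}
X_s-\beta_sX_0-\sum_{s'\ne s}P_{ss'}X_{s'},\qquad\text{with }\beta_s>0\text{ and }P_{ss'}>0.
\end{equation}
The forms of $T_0$ and $T_5$ have a positive coefficient at $X_0$, and negative coefficients at $X_s$ for all $s\in J\cup\{u\}$.

For $S\subseteq J$, let $\sigma_S$ be the strategy in which the selectors in $S\cup\{u\}$ use their links. At its vector, $X_s>0$ for these selectors, and $X_s=0$ for all others. We have $\val(o_h)\ge0$ and $\val(u)\ge3$, so $T_0$ has positive gain. Hence $X_0>0$. Scale the vector so that $X_0=1$, and let $\Phi(S)$ be its coordinate $X_u$.

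Restricted to $S\cup\{u\}$, the coordinates satisfy $X=\beta+PX$. As $X$ is positive, the series $\sum_nP^n\beta$ converges. As $X$ is bounded by a multiple of $\beta$, we get $P^nX\to0$, and so $X=\sum_nP^n\beta$. Assign the \emph{mass} $P_{u_0u_1}\cdots P_{u_{n-1}u_n}\beta_{u_n}$ to a walk $u=u_0,u_1,\dots,u_n$ in the complete directed graph on $J\cup\{u\}$. Masses are positive and do not depend on $S$. We have shown that \emph{$\Phi(S)$ is the total mass of the walks that stay in $S\cup\{u\}$.}

We need three bounds:
\begin{itemize}
\item[(i)] $\Phi(J)<p(0)$. Indeed, the form of $T_0$ is positive at $\sigma_J$ and negative at $z_0+p(0)z_u$.
\item[(ii)] $\Phi(S)<p(5)$ if $S$ is disjoint from some layer. In that case $\val(o_h)\ge M$, so the same argument applies to $T_5$.
\item[(iii)] $\Phi(S)>p(1)$ if $\val_{\sigma_S}(o_h)\le6$. In that case $\val(u)\le9<a_1$, so edge $1$ of $u$ is improving, and we apply \eqref{eq:inner}.
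\end{itemize}

\emph{Item 1.} Take $\delta=0$ and $h=m$. Let $S$ contain exactly one node of each layer. By (iii), the walks in $S\cup\{u\}$ have mass more than $p(1)$. By (ii), those that miss any given layer have mass less than $p(5)$. Summing over the layers, we see that those that miss more than $h/2$ layers have mass less than $2p(5)$. So by \eqref{eq:quarter}, those that visit at least $h/2$ layers have mass more than $p(1)/2$.

There are $2^h$ choices of $S$, and a walk that visits at least $h/2$ layers is counted for at most $2^{h/2}$ of them. With (i), we get
\[
p(0)>\Phi(J)>2^{h/2-1}p(1).
\]
Since $\rho_1<p(1)/p(0)$, inequality \eqref{eq:L} gives $L\ge2^{k-5}(h/2-1)=\Omega(mN)$.

The game has $O(h+k)=O(m)$ edges. To bound its unary size, redirect the top edges of $J$, now with weight $0$, to a common Minimizer node whose only edge goes to $\top$ with weight $\Lambda$. Do the same for the bottom edges, with weight $-\Lambda$. This changes no gain, and the unary size becomes $O(h+2^k)=O(N)$.

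\emph{Item 2.} Take $\delta=6$ and $h=\lfloor m^{1/3}\rfloor$. The game has $O(m)$ edges and unary size $O(h^3+2^k)=O(N)$. Let $S_j$ consist of $s_{2j}$ and of $s_{2i-1}$ for all $i\ne j$. By (ii), (iii) and \eqref{eq:quarter}, the walks in $S_j\cup\{u\}$ that visit $s_{2j}$ have mass more than $3p(1)/4$. These sets of walks are disjoint for different $j$. Hence $p(0)>\frac34h\,p(1)$, and \eqref{eq:L} gives $L=\Omega(N\log m)$.

It remains to check nondegeneracy. The graph is acyclic, so consider two distinct, internally disjoint paths from a node $v$ to a node $v'$.
\begin{itemize}
\item Let $v$ be a probe or its Minimizer node. The two edges leaving that Minimizer node have weights congruent to $1$ and $2$ modulo $3$. All other weights on the paths are divisible by $3$. So the two paths differ modulo $3$.
\item Let $v$ be $u$ or $u'$. The numbered edges have distinct even weights, and every path that starts with the link of $u$ has odd weight.
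\item Let $v$ be some $o_j$ or $s_i$. If $v'\ne\top$, then $(v,v')=(o_j,o_{j-1})$ for some $j$, and the three possible paths have weights $0$, $6$ and $M$. If $v'=\top$, then the last edges of the two paths are different, and their weights are distinct multiples of $\Lambda$. The rest of each path has weight between $0$ and $hM<\Lambda$.
\end{itemize}
In each case the two paths have different weights.
\end{proof}

For the games in item 3, one need not even assume that variables correspond to edges. Suppose that strategies are mapped injectively to bases of an LP, so that two bases differ by one exchange exactly when the strategies differ at one node. Let $B$ be the image of a strategy, and let $B-a+b$ and $B-a'+b'$ be the images of two of its neighbors. Then $a\ne a'$ and $b\ne b'$. The only set that differs from both by one exchange, and from $B$ by more than one, is $B-a-a'+b+b'$. So opposite sides of every square in the cube of strategies perform the same exchange. After renaming the variables, the map is therefore $\sigma\mapsto\sigma\cup F$.

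\section{Markov decision processes and discounted games}\label{sec:mdp}
Theorem~\ref{thm:main} only speaks of admissible strategies. In the LP of a discounted MDP, on the other hand, every policy is a basis, and all these bases have positive determinant. We show that this cannot always be achieved for games. Note that the square matrix $B_\sigma$ makes sense for every strategy $\sigma$.

\begin{theorem}\label{thm:det}
There is a sink parity game with distinct priorities such that, in every realization, the determinants $\det B_\sigma$, taken over all strategies $\sigma$, are neither all positive nor all negative.
\end{theorem}
\begin{proof}
\emph{The game.} Take six selectors $1,\dots,6$ with $K=8$, grouped into the pairs $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. Write $\bar s$ for the partner of $s$. Edge $i$ has weight $-10^{26-2i}$ for $i\le1$, weight $10^{2i}$ for $2\le i\le7$, and weight $10^{30}$ for $i=8$. The threshold between the edges $i-1$ and $i$ is $-10^{27-2i}$ for $i\le1$, and $10^{2i-1}$ for $2\le i\le7$.

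For every ordered pair of distinct selectors, add all corner probes, and a slope probe with $\alpha=\alpha'=10^{20}$. The latter separates $(2,7)$ from $(1,4)$. Finally, give each selector $s$ a link of weight $0$ to a new Minimizer node with edges to $\bar s$ and $\top$, whose value is
\[
\min\{\val(\bar s)-10^{20},\ 10^{11}\}.
\]
The only cycles are the three negative cycles through the links, and either player can avoid them all. So this is an LSP. The construction is tiered, including the signs used below. By Section~\ref{sec:convert}, it suffices to derive the claim from these signs.

\emph{Estimates.} Fix a realization. By Lemma~\ref{lem:pair}(2), at most one selector $s$ has $p_s(i)\ge p_s(i-1)/2$ for some $1\le i\le7$. By symmetry, we may assume
\[
p_s(i)<p_s(i-1)/2\qquad\text{for }s\le4\text{ and }1\le i\le7.
\]
The link of $s$ is improving at $z_s$ and worsening at the other basis vectors. So, after scaling, its form $\ell_s$ is as in \eqref{eq:link}. Let $s\le4$, and put $\xi_s=p_s(3)$.

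If $\bar s$ uses its top edge, then the link of $s$ is better than edge $5$ and worse than edge $6$. Evaluating $\ell_s$ at $z_0+p_s(i)z_s$ for $i=5,6$ gives
\[
p_s(6)<\beta_s<p_s(5)<\xi_s/4.
\]
The link is worsening if $s$ uses edge $2$ and $\bar s$ uses edge $4$. By Lemma~\ref{lem:pair}(1), this gives $p_s(2)<\beta_s+P_{s\bar s}\xi_{\bar s}$. Since $p_s(2)>2\xi_s>\xi_s+4\beta_s$, we obtain
\begin{equation}\label{eq:super}
P_{s\bar s}\,\xi_{\bar s}-\xi_s>3\beta_s.
\end{equation}
Now let $j\le4$ belong to the other pair. The link of $s$ is improving if $s$ uses edge $5$ and $j$ uses edge $0$. By Lemma~\ref{lem:pair}(1), this gives $P_{sj}\,p_j(0)<p_s(4)$. By Lemma~\ref{lem:pair}(3), we have $p_j(2)/p_j(0)<p_s(6)/p_s(4)$. Hence
\begin{equation}\label{eq:cross}
P_{sj}\,\xi_j<\tfrac12P_{sj}\,p_j(2)<\tfrac12p_s(6)<\tfrac12\beta_s.
\end{equation}

\emph{A path from $z_0$ to $-z_0$.} For $a,a'\in[0,1]$ and $d\in[-1,1]$, consider
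\[
z=a(\xi_1z_1+\xi_2z_2)-a'(\xi_3z_3+\xi_4z_4)+dz_0.
\]
By \eqref{eq:super} and \eqref{eq:cross},
\begin{align*}
X_s(z)&=a\xi_s, & \ell_s(z)&\le\beta_s(1-d-3a) &&\text{for }s=1,2,\\
X_s(z)&=-a'\xi_s, & \ell_s(z)&\ge\beta_s(3a'-d-1) &&\text{for }s=3,4.
\end{align*}
So $X_s(z)\ell_s(z)\le0$ holds for $s=1,2$ if $a\in\{0,1\}$ or $d=1$. It holds for $s=3,4$ if $a'\in\{0,1\}$ or $d=-1$. Both conditions are met along the polygonal path on which $(a,a',d)$ visits, in this order,
\begin{gather*}
(0,0,1),\quad(1,0,1),\quad(1,0,-1),\quad(1,1,-1),\\
(1,1,1),\quad(0,1,1),\quad(0,1,-1),\quad(0,0,-1).
\end{gather*}
This path avoids the origin. The last coordinate $\omega$ of $z=(y,\omega)$ goes from $1$ to $-1$ along it. So it contains a point $z=(y,0)$ with $y\ne0$.

The vector $y$ is orthogonal to the columns of $F$, of the base edges, and of the top edges of the selectors $5$ and $6$. For each $s\le4$, it is also orthogonal to some convex combination of the columns of the top edge and the link of $s$, because $X_s(z)\ell_s(z)\le0$. The square matrix with all these columns is singular. By multilinearity, its determinant is a convex combination of sixteen determinants $\det B_\sigma$. These can be neither all positive nor all negative.
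\end{proof}

\begin{corollary}\label{cor:mdp}
Let $G$ be the game of Theorem~\ref{thm:det}.
\begin{enumerate}
\item Consider an MDP with a state for each Maximizer node of $G$, whose actions correspond to the edges of that node, and with any number of further states that have a fixed action. Suppose that it is discounted, or that it uses total reward and every admissible strategy reaches a sink with probability one. Then some improving switch of $G$ is not improving in the MDP.
\item There is a discounted game for which no LP has bases of the form $\sigma\cup F$ for all strategies $\sigma$, and performs every improving switch as a simplex pivot.
\end{enumerate}
\end{corollary}
\begin{proof}
\emph{Item 1.} Suppose that all improving switches of $G$ are improving in the MDP. In the total reward case, these finitely many strict inequalities persist for a discount factor $\lambda$ close to $1$. So assume that the MDP is discounted. In its standard LP, the basis of a policy with transition matrix $P$ is $(I-\lambda P)^T$, which has positive determinant. Improving actions have negative reduced cost. By \eqref{eq:pivot}, this LP realizes $G$, which contradicts Theorem~\ref{thm:det}.

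\emph{Item 2.} Add a loop of weight $0$ at $\top$, and view $G$ as a discounted game, as in \cite{FriedmannThesis}. Fix an admissible $\sigma$ and a positional Minimizer strategy. The play either follows a path to $\top$ or ends in a positive cycle. As $\lambda\to1$, its discounted weight tends to the weight of the path or to $+\infty$, respectively. So the discounted values of $\sigma$ tend to $\val_\sigma$. Fix $\lambda$ so close to $1$ that all nonzero gains keep their signs. An LP as in the statement would then realize $G$.

Let $\sigma^*$ be an admissible strategy without improving edges in $G$. Since $G$ is nondegenerate, all Maximizer edges outside $\sigma^*$ are worsening. So $\sigma^*$ is the unique optimal strategy of the discounted game, and improving switches lead to it from every strategy. Pivot elements are positive, so all determinants would have the sign of $\det B_{\sigma^*}$. This again contradicts Theorem~\ref{thm:det}.
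\end{proof}

\section{Discussion and future work}
We showed that strategy improvement in any LSP, with a rule for ties, is an instance of the simplex algorithm. For $m\le N\le2^m$, the worst-case size of the smallest realization is $\Theta(mN)$, and it is $\Theta(N\log m)$ for nondegenerate LSPs. For sink parity games with $n$ nodes and distinct priorities, Theorems~\ref{thm:main} and~\ref{thm:size} give $2^{\Theta(n)}$. So for LPs with polynomially many entries, the doubly exponential coefficients of \cite{Maat} are necessary. We have not determined the constant in the exponent.

Our negative results concern LPs that follow \emph{every} improving switch with \emph{one} pivot. They do not exclude a small LP or MDP that reproduces only the run of a particular pivot rule, or that spends several pivots on a switch. A general method for turning lower bounds for games into lower bounds in terms of bit size would have to use some such freedom. It would also be useful to identify a natural class of games that has realizations of polynomial size and contains the known lower bound constructions.

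\begin{thebibliography}{99}
\bibitem{ABGJ} X. Allamigeon, P. Benchimol, S. Gaubert and M. Joswig. Combinatorial simplex algorithms can solve mean payoff games. \emph{SIAM Journal on Optimization} 24, 2014.
\bibitem{ACGG} X. Allamigeon, Y. Chen, S. Gaubert and X. Goaoc. The number of tropical order types and coherent matching fields. arXiv:2610.40622, 2026.
\bibitem{BV} H. Bj\"orklund and S. Vorobyov. A combinatorial strongly subexponential strategy improvement algorithm for mean payoff games. \emph{Discrete Applied Mathematics} 155, 2007.
\bibitem{CLY} M. Celaya, G. Loho and C. H. Yuen. Oriented matroids from triangulations of products of simplices. arXiv:2005.01787, 2020.
\bibitem{Comin} C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.
\bibitem{DLMM} Y. Disser, G. Loho, M. Maat and N. Mosis. Lower bounds for ranking-based pivot rules. In \emph{STACS}, 2026. arXiv:2512.16684.
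\bibitem{FriedmannThesis} O. Friedmann. \emph{Exponential Lower Bounds for Solving Infinitary Payoff Games and Linear Programs}. PhD thesis, LMU Munich, 2011.
\bibitem{FHZ} O. Friedmann, T. D. Hansen and U. Zwick. Subexponential lower bounds for randomized pivoting rules for the simplex algorithm. In \emph{STOC}, 2011.
\bibitem{GMR} B. G\"artner, W. D. Morris Jr. and L. R\"ust. Unique sink orientations of grids. \emph{Algorithmica} 51, 2008.
\bibitem{GPS} J. E. Goodman, R. Pollack and B. Sturmfels. Coordinate representation of order types requires exponential storage. In \emph{STOC}, 1989.
\bibitem{Klaus} L. Klaus. A strongly polynomial reduction for linear programs over grids. arXiv:1405.1827, 2014.
\bibitem{Maat} M. Maat. Connecting strategy improvement, the simplex algorithm and lopsidedness. arXiv:2509.16075, 2025.
\bibitem{Schewe} S. Schewe. From parity and payoff games to linear programming. In \emph{MFCS}, 2009.
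\end{thebibliography}

\end{document}
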